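# Hyperbolic polynomials for arbitrary Mehler kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate combinatorially both hyperbolic polynomials of a ribbon graph, for every Gaussian propagator and every noncommutativity matrix, degenerate or not. For an oscillator in a magnetic field the result is a sum of squares over partial duals, which reduces at zero field to the formula of Krajewski, Rivasseau and Vignes-Tourneret. For general kernels we show that positivity fails, but survives for the squared modulus. We also obtain a necessary and sufficient condition for the absolute convergence of the amplitudes.

## Introduction

On Moyal space, the Schwinger representation of a Feynman amplitude is governed by two ribbon graph polynomials. For the heat kernel they come from the Bollobás–Riordan polynomial [2]. For the Mehler kernel of the Grosse–Wulkenhaar model [3] they are the hyperbolic polynomials HU and HV, which Gurau and Rivasseau [4] expanded in Pfaffians. Krajewski, Rivasseau and Vignes-Tourneret [1] evaluated all the terms. Their main theorem is

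$$\mathrm{HU}_G=\sum_{A,B}2^{v(G^A)}\prod_{e\notin A\cup B}t_e\prod_{e\in B\setminus A}\Omega_e^2t_e\prod_{e\in A\setminus B}\Omega_e\prod_{e\in A\cap B}\Omega_et_e^2. \tag{0.1}$$

The sum is over the pairs of edge sets such that cutting $B$ in the partial dual $G^A$ leaves an odd number of flags at each vertex. They obtain HV from differences of such polynomials.

This theorem assumes an isotropic oscillator, no magnetic field, and a noncommutativity matrix $\Theta=\theta J$. Less is known without these hypotheses. For the covariant models [6], Rivasseau and Tanasa [5] wrote HU as a sum of squared Pfaffians and computed a family of leading ones, for quartic vertices with alternating fields. Symplectic structures adapted to the metric are treated in [7], and a degenerate Moyal space is treated by multiscale bounds in [8]. We know of no complete evaluation beyond (0.1).

We remove all three hypotheses.

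1. For every Gaussian kernel and every $\Theta$, both polynomials are given by one state sum. Its nonzero coefficients are explicit signed powers of 2 (Theorem 3.2).
2. In a magnetic field, there is a six-term reduction relation, and HU and the real part of HV are explicit sums of squares (Theorems 4.1 and 4.2). Positivity holds on the whole stable range, which runs from the model of [1] to the covariant models.
3. No positive formula can hold for all Mehler kernels (Proposition 3.4). One does hold for the squared modulus (Corollary 3.3).
4. For every nonnegative quadratic Hamiltonian with nondegenerate kinetic term, we find the ultraviolet behaviour of the integrand in all directions and the exact convergence criterion (Theorem 5.3).

Several tools are borrowed. Cayley transforms are standard in the calculus of Gaussians [11]. Expansion in Pfaffians goes back in this subject to [4], and the treatment of vertices in Section 2.3 is the clique construction used for the Ising model [12]. The last step of Theorem 5.3 is the classical sector argument for Weinberg's theorem [15].

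Section 1 fixes the notation for ribbon graphs. Section 2 is combinatorial and studies a determinant attached to a permutation. Section 3 identifies it with the amplitude, Section 4 treats the magnetic field, and Section 5 treats two limiting cases.

## 1. Ribbon graphs

### 1.1 Basics

A *ribbon graph with flags* $G$ consists of a finite set HR of half-ribbons, a permutation $\sigma$ of HR, and a set $E$ of disjoint ordered pairs $e=(h,h')$. The cycles of $\sigma$ are the vertices and the pairs are the edges. The unpaired half-ribbons form the set $F$ of flags. We write $v(G)$, $e(G)$, $f(G)$ for the numbers of vertices, edges and flags.

### 1.2 Operations on edges

The *deletion* $G-e$ removes $h$ and $h'$ from their cycles; a vertex which becomes empty is kept. The *cut* $G\vee e$ turns both into flags. The *half-cut* $G\vee h$ turns $h$ into a flag and removes $h'$.

For $A\subset E$, Chmutov's *partial dual* $G^A$ [10] has the same edges and flags as $G$. Its vertex permutation is given by $\sigma^A(h)=\sigma(h')$ and $\sigma^A(h')=\sigma(h)$ for $(h,h')\in A$, and by $\sigma^A=\sigma$ elsewhere. The vertices of $G^\star=G^E$ are the faces of $G$.

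## 2. A determinant attached to a permutation

### 2.1 Definition and state sum

Let $X$ be a finite set with a subset $F$ of flags. Let $\tau$ be a permutation of $X$, each cycle of which is declared *Moyal* or *commutative*. We define linear forms in $z\in\mathbb C^X$. On a Moyal cycle,

$$\mathbf x_h=z_h+z_{\tau h},\qquad \mathbf k_h=z_h-z_{\tau h}.$$

On a commutative cycle with base point $h_0$,

$$\mathbf x_h=z_{h_0},\qquad \mathbf k_h=z_h\ \ (h\ne h_0),\qquad \mathbf k_{h_0}=-\sum_{h\neq h_0}z_h .$$

**Definition 2.1.** Given a matrix $S$ indexed by $X\setminus F$, put

$$\rho_h=\mathbf k_h+\sum_jS_{hj}\mathbf x_j\quad(h\notin F),\qquad \rho_f=\mathbf x_f\quad(f\in F).$$

Then $\mathcal D$ is the determinant with rows $\rho_h$, $h\in X$. For $f,g\in F$, $\mathcal D^{fg}$ is obtained by replacing the row $\rho_g$ by $\mathbf k_f$.

**Definition 2.2.** A bijection $\pi:I\to K$ between subsets of $X$ is *admissible* if each cycle is of one of three types:

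- (a) it is Moyal, and meets $I$ and $K$ in the same set, of odd size;
- (b) it is Moyal, it meets $I\triangle K$, and the elements of $I\setminus K$ and $K\setminus I$ alternate along it;
- (c) it is commutative, and contains exactly one element of $I$ and exactly one of $K$.

In this case define a reference bijection $\pi_0:I\to K$. On Moyal cycles it fixes $I\cap K$ and sends $i\in I\setminus K$ to the last element of $K\setminus I$ before $i$. On a commutative cycle it sends the element of $I$ to that of $K$.

Let $n_a$ be the number of cycles of type (a), and $n_b$ the number of elements $i\in I\setminus K$ on Moyal cycles. Let $n$ be the total number of elements of $I\cap K$ lying between $\pi_0(i)$ and $i$, for these $i$. Set

$$w(\pi)=(-1)^{n}\operatorname{sgn}(\pi_0^{-1}\pi)\,2^{n_a+n_b},$$

and set $w(\pi)=0$ if $\pi$ is not admissible.

**Proposition 2.3.** Let $\pi$ run over the bijections between subsets of $X\setminus F$, and put $S^\pi=\prod_hS_{h,\pi(h)}$. Then

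$$\mathcal D=\sum_\pi w(\pi\cup\mathrm{id}_F)\,S^\pi,\qquad \mathcal D^{ff}=\sum_\pi w(\pi\cup\mathrm{id}_{F\setminus f})\,S^\pi, \tag{2.1}$$

and for $f\ne g$,

$$\mathcal D^{fg}=-\sum_\pi w\big(\pi\cup\mathrm{id}_{F\setminus\{f,g\}}\cup(g\mapsto f)\big)\,S^\pi . \tag{2.2}$$

*Proof.* Expand the rows by multilinearity. For (2.2), first exchange the rows $f$ and $g$. It then suffices to show that $w(\pi)$ is the determinant whose $h$-th row is $\mathbf x_{\pi(h)}$ for $h\in I$ and $\mathbf k_h$ otherwise.

Each row involves a single cycle, so the determinant vanishes unless $I$ and $K$ have equally many elements on every cycle. Permuting rows, at the cost of the sign of the permutation, we may suppose that $\pi$ preserves the cycles. The determinant then factorizes over them.

On a commutative cycle all the $\mathbf x_h$ are equal and $\sum\mathbf k_h=0$. This forces type (c). Say the row $i$ is $z_{h_0}$. If $i=h_0$ the block is the identity. Otherwise it reduces to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. In both cases the factor is 1.

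On a Moyal cycle where $I=K$, take $\pi=\mathrm{id}$. The rows are $z_h-\epsilon_hz_{\tau h}$, with $\epsilon_h=-1$ exactly on $I$. The factor is $1-\prod\epsilon_h$, which is 2 in type (a) and 0 otherwise.

On any other Moyal cycle, neither $\mathbf x_i$ nor $\mathbf k_i$ occurs for $i\in I\setminus K$. These elements split the variables into arcs $z_{\tau i'},\dots,z_i$, with $i',i$ consecutive in $I\setminus K$. An arc with $\ell$ variables and $m$ elements of $K\setminus I$ supports $\ell-1+m$ rows. So we need $m=1$ on each arc, which is type (b).

Take $\pi=\pi_0$ and let $k=\pi_0(i)$. The first $\ell-1$ rows of the arc are upper bidiagonal with unit diagonal. The last row is $\mathbf x_k=\mathbf k_k+2z_{\tau k}$. Modulo the other rows it equals $\pm2z_i$, with one minus sign for each element of $I\cap K$ between $k$ and $i$. ∎

In particular the base points are irrelevant. Call an element of $X\setminus F$ a *blank* if its row and column in $S$ vanish. By (2.1) and (2.2), blanks can be inserted or removed without changing $\mathcal D$ or $\mathcal D^{fg}$. An empty cycle counts as a cycle of blanks.

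### 2.2 The associated bilinear form

Insert blanks so that all Moyal cycles have odd length, and let $c$ be their number. Put $R=(1-\tau)(1+\tau)^{-1}$ on Moyal cycles and $R=0$ elsewhere. On a cycle $(1,\dots,n)$ we have $R=-\tau+\tau^2-\dots+\tau^{n-1}$. So $R$ is antisymmetric, with

$$R_{jk}=(-1)^{j+k}\qquad(j<k). \tag{2.3}$$

Let $\bar X$ be $X$ with each commutative cycle collapsed to a point. Let $T$ be the matrix, indexed by $\bar X$, of the bilinear form $S+R$ on vectors which are constant on commutative cycles.

If a commutative cycle carries two flags, then $\mathcal D=0$. Otherwise $F$ is a subset of $\bar X$, and we put $Y=\bar X\setminus F$.

**Lemma 2.4.** In the latter case, $\mathcal D=2^c\det T_{Y,Y}$ and $\mathcal D^{fg}=2^c\det T_{fY,gY}$.

*Proof.* On an odd Moyal cycle $\det(1+\tau)=2$. We may therefore take the $\mathbf x_h$ as coordinates, and then $\mathbf k=R\mathbf x$.

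On a commutative cycle, take the flag as base point if there is one. If some row contains $\mathbf k_{h_0}$, add to it the rows $\rho_h$, $h\ne h_0$, of that cycle. Each variable $z_h$ with $h\neq h_0$ now occurs only in $\rho_h$, with coefficient 1, so both can be removed. The remaining rows are coordinates $\mathbf x_f$ and the required rows of $T$. ∎

### 2.3 Odd subgraphs and sums of squares

Fix an order on the cycles. Call a word $y$ in the letters $X$ *odd* if its letters are distinct, each Moyal cycle contains an odd number of them, and each commutative cycle contains exactly one.

For an odd word, let $\varepsilon(y)$ be the sign of the permutation which sorts it cycle by cycle, and in cyclic order within each cycle. The starting points do not matter, because a cyclic shift of an odd number of letters is even. For other words put $\varepsilon(y)=0$.

For an antisymmetric matrix $\beta$ on $X\setminus F$, define

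$$Z(y)=\sum_{\{h_1,h_1'\},\dots,\{h_m,h_m'\}}\varepsilon(y\,h_1h_1'\cdots h_mh_m')\prod_{l=1}^m(-\beta_{h_lh_l'}). \tag{2.4}$$

The sum is over all sets of disjoint pairs in $X\setminus F$. We extend $Z$ multilinearly to words containing vectors of $\mathbb C^{X\setminus F}$. Number the flags, write $F$ for the word they form, and write $F_j$, $F_{jk}$ for this word with the indicated flags omitted.

**Proposition 2.5.**

1. If $S=\beta+\sum_{i=1}^mg_ig_i^{T}$, then
$$\mathcal D=2^c\sum_{I\subset\{1,\dots,m\}}Z\big(F,(g_i)_{i\in I}\big)^2.$$
2. If $S=\beta$ and all cycles are Moyal, then
$$\mathcal D^{jk}=2^c(-1)^{j+k}\big[Z(F_j)Z(F_k)+\operatorname{sgn}(k-j)\,Z(F)Z(F_{jk})\big].$$

*Proof.* If a commutative cycle carries two flags, both sides of the first formula vanish. So we may use Lemma 2.4.

Order $\bar X$ cycle by cycle, and let $\psi_h$ be a Grassmann generator attached to the class of $h$. Let $\int$ extract the coefficient of the ordered product of all generators.

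The antisymmetric matrix with ones above the diagonal has Pfaffian 1. By (2.3), the Pfaffian of $-R$ on an even subset $P$ of a Moyal cycle is therefore $(-1)^{|P|/2+\sum_{j\in P}j}$. This is also the sign of the shuffle separating $P$ from its complement. Hence $\int\psi_y\,e^{-\psi R\psi/2}=\varepsilon(y)$. With $M=R+\beta$, it follows that

$$Z(y)=\int\psi_y\,e^{-\psi M\psi/2}. \tag{2.5}$$

Let $g$ be the matrix with columns $g_i$, pushed to $\bar X$ and restricted to $Y$. Then

$$\det T_{Y,Y}=\det\begin{pmatrix}1&-g^T\\ g&M_{Y,Y}\end{pmatrix}=\sum_I\det\begin{pmatrix}0&-g_I^T\\ g_I&M_{Y,Y}\end{pmatrix}.$$

Each term is the square of a Pfaffian, which by (2.5) is $\pm Z(F,(g_i)_{i\in I})$. This proves the first formula.

For the second, write $[\,\cdot\,]$ for the principal Pfaffians of $-M$. Cayley's identity [13] states that $\det(-M)_{jY,kY}$ equals $[jY][kY]$ when $|Y|$ is odd, and $[Y][jkY]$ when $|Y|$ is even. Up to one common sign, (2.5) gives

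$$Z(F)=[Y],\qquad Z(F_j)=(-1)^{|F|-j}[jY],\qquad Z(F_{jk})=(-1)^{j+k+1}[jkY]\quad(j<k).$$

Finally $\det M_{jY,kY}=(-1)^{|Y|+1}\det(-M)_{jY,kY}$, and Pfaffians of odd size vanish. ∎

## 3. Feynman amplitudes for a general Mehler kernel

### 3.1 Vertices and propagators

Let $\Theta$ be any real antisymmetric $D\times D$ matrix. The Moyal product is defined by

$$e^{ik\cdot x}\star e^{il\cdot x}=e^{-\frac i2k\cdot\Theta l}\,e^{i(k+l)\cdot x},$$

and the vertices by $\int\phi_1\star\dots\star\phi_n=\int\mathcal V_n(x_1,\dots,x_n)\prod\phi_j(x_j)$.

A linear change of coordinates gives $\Theta=2J\oplus0$ on $\mathbb R^{2r}\oplus\mathbb R^{D-2r}$, with $J$ the standard symplectic matrix. This is no restriction, since the propagators will be arbitrary.

On $\mathbb R^{D-2r}$ the vertex identifies all its arguments. On $\mathbb R^{2r}$ one has

$$\delta_a\star\delta_b\star\delta_c=(2\pi)^{-2r}e^{i(a\cdot Jb+b\cdot Jc+c\cdot Ja)}\delta_{a-b+c}.$$

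By induction, for odd $n$,

$$\mathcal V_n=(2\pi)^{-r(n-1)}\exp\Big(-i\sum_{j<k}(-1)^{j+k}x_j\cdot Jx_k\Big)=(2\pi)^{-r(n-1)}e^{-\frac12x\cdot(R\otimes iJ)x}. \tag{3.1}$$

Since 1 is the unit of $\star$, an even vertex is an odd one with an extra, freely integrated, argument. That argument is a blank.

**Definition 3.1.** Attach to each edge $e=(h,h')$ a complex symmetric $2D\times2D$ matrix $S_e$ with $\operatorname{Re}S_e\ge0$. The amplitude of $G$ is

$$\mathcal A_G(x_F)=\int\prod_{h\notin F}d^Dx_h\prod_ee^{-\frac12(x_h,x_{h'})\cdot S_e(x_h,x_{h'})}\prod_v\mathcal V_v .$$

As usual, it is defined by adding $\epsilon>0$ to the diagonal of the quadratic form in the integration variables and letting $\epsilon\to0$.

Twisted edges are included. Such an edge has a kernel $K(x,\iota y)$, where $\iota$ is a linear involution reversing $\Theta$, and this kernel is again Gaussian.

### 3.2 Parametric representation

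Choose an orthonormal basis of $\mathbb C^D$ made of $r$ eigenvectors of $iJ$ with eigenvalue $+1$, $r$ eigenvectors with eigenvalue $-1$, and a basis of $\ker\Theta$. The *cable* of $G$ is $X=\mathrm{HR}\times\{1,\dots,D\}$, with one copy of HR for each basis vector. It carries the permutation

- $\tau=\sigma$, with Moyal cycles, on the first $r$ copies;
- $\tau=\sigma^{-1}$, with Moyal cycles, on the next $r$ copies;
- $\tau=\sigma$, with commutative cycles, on the other copies.

Its flags are the copies of the flags of $G$. Let $\tilde S$ be the operator $\bigoplus_eS_e$ written in this basis, and let $\tilde x$ be the coordinates of $x_F$. Write $\mathcal D_G$ and $\mathcal D_G^{fg}$ for the resulting determinants.

**Theorem 3.2.** For every ribbon graph with flags, every $\Theta$ and all Gaussian kernels such that $\mathcal D_G\ne0$,

$$\mathcal A_G(x_F)=\frac{2^{rv(G)}(2\pi)^{D(v(G)-f(G))/2}}{\sqrt{\mathcal D_G}}\exp\Big(-\frac1{2\mathcal D_G}\sum_{f,g}\mathcal D_G^{fg}\,\overline{\tilde x_f}\,\tilde x_g\Big). \tag{3.2}$$

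Here $f,g$ run over the flags of the cable, and the square root is continued from quadratic forms with positive real part. The polynomials $\mathcal D_G$ and $\mathcal D_G^{fg}$ are the state sums (2.1) and (2.2), in which $\pi$ sends each element to one lying over the same edge.

*Proof.* Make all vertices odd by adding blanks, so that there are $n$ half-ribbons in all. Write $v=v(G)$ and $f=f(G)$. If $D>2r$, then $\mathcal D_G\neq0$ implies that no vertex carries two flags.

Replacing $\sigma$ by $\sigma^{-1}$ changes the sign of $R$. In the chosen basis, $R\otimes iJ$ is therefore the matrix $(1-\tau)(1+\tau)^{-1}$ on the Moyal cycles of the cable. After the delta functions are used, the integrand is $(2\pi)^{-r(n-v)}$ times the Gaussian whose matrix in this basis is $T$.

There are $2r(n-f)+(D-2r)(v-f)$ real integration variables. The integral is thus $(2\pi)^{D(v-f)/2}(\det T_{Y,Y})^{-1/2}$ times the Gaussian of the Schur complement of $T_{Y,Y}$. The entries of this complement are $\det T_{fY,gY}/\det T_{Y,Y}$. Lemma 2.4, with $c=2rv$, and Proposition 2.3 conclude. ∎

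### 3.3 Positivity

Take two copies of the cable, with the real matrix

$$\mathbb S=\begin{pmatrix}\operatorname{Re}\tilde S&-\operatorname{Im}\tilde S\\ \operatorname{Im}\tilde S&\operatorname{Re}\tilde S\end{pmatrix}.$$

The Hermitian part of $\tilde S$ is unitarily equivalent to $\bigoplus\operatorname{Re}S_e$. So the symmetric part of $\mathbb S$ is nonnegative. We can write $\mathbb S=\beta+\sum g_ig_i^T$, where $\beta$ is real and antisymmetric and each $g_i$ is a real vector supported over one edge.

**Corollary 3.3.** For all Gaussian kernels,

$$|\mathcal D_G|^2=2^{4rv(G)}\sum_IZ\big(F,(g_i)_{i\in I}\big)^2,$$

where the $Z$ are the real sums (2.4) on the doubled cable.

*Proof.* The forms $\mathbf x_h$ and $\mathbf k_h$ are real. So the matrix of rows of the doubled cable is the realification of that of the cable, and its determinant is $|\mathcal D_G|^2$. Apply Proposition 2.5. ∎

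The modulus cannot be dropped, even for an oscillator without magnetic field. We write $p=-i\partial$.

**Proposition 3.4.** Let $D=4$ and $H=p^2+\sum m_\mu^2x_\mu^2$, with distinct $m_\mu>0$. There are an invertible $\Theta$, a graph $G$ and parameters $\alpha_e>0$ such that the amplitude with kernels $e^{-\alpha_eH}$ is not real at $x_F=0$.

*Proof.* Join a trivalent vertex to three bivalent vertices, each carrying one flag. Work in the original coordinates, with $-2\Theta^{-1}=s\gamma$. Here $\gamma$ is antisymmetric, $\gamma_{12}=\gamma_{23}=\gamma_{31}=\gamma_{34}=1$ and $\gamma_{14}=\gamma_{24}=0$, so that its Pfaffian is 1.

At $x_F=0$, edge $j$ contributes a positive multiple of $\exp(-\frac12\sum_\mu y_{j\mu}^2/c_{j\mu})$, with $c_{j\mu}=\tanh(2\alpha_jm_\mu)/m_\mu$. By (3.1), the amplitude is a positive multiple of $\det(1+isM)^{-1/2}$, where $M=\operatorname{diag}(c_{j\mu})(R\otimes\gamma)$.

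We have $\operatorname{tr}M=0$. The only triangle in the support of $\gamma$ is $\{1,2,3\}$, so $\operatorname{tr}M^3=-6\det(c_{j\mu})_{j,\mu\le3}$. Hence

$$\operatorname{Im}\det(1+isM)=2s^3\det(c_{j\mu})_{j,\mu\le3}+O(s^5).$$

The functions $\alpha\mapsto\tanh(2\alpha m_\mu)$ are linearly independent, since they approach 1 at different exponential rates. So we can choose the $\alpha_j$ to make the last determinant nonzero, and then take $s\ne0$ small. ∎

## 4. Hyperbolic polynomials in a magnetic field

In this section $\Theta=2J$ is invertible, which corresponds to $\theta=2$ in [1]. Each edge carries a Hamiltonian

$$H=|p+\omega Jx|^2+(\Omega^2-\omega^2)|x|^2,\qquad\Omega>0. \tag{4.1}$$

The parameters may depend on the edge, and we omit the index $e$. The stable range is $|\omega|\le\Omega$. The model of [1] has $\omega=0$, and the covariant models have $|\omega|=\Omega$. Put

$$t_\pm=\tanh\big((\Omega\pm\omega)\alpha\big),\qquad t=\tfrac12(t_++t_-),\qquad s=\tfrac12(t_+-t_-),$$

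$$a=\Omega/t,\qquad b=\Omega t_+t_-/t,\qquad\beta=\Omega s/t .$$

Then $ab+\beta^2=\Omega^2$. In these variables the magnetic Mehler formula [9, Lemma 3.1] reads

$$e^{-\alpha H}(x,y)=\Big[\frac{\Omega\sqrt{(1-t_+^2)(1-t_-^2)}}{4\pi t}\Big]^{D/2}\exp\Big(-\frac a4|x-y|^2-\frac b4|x+y|^2-i\beta\,x\cdot Jy\Big).$$

On the eigenspace $iJ=1$, the matrix of this kernel is

$$\begin{pmatrix}\frac{a+b}2&\frac{b-a}2+\beta\\[2pt] \frac{b-a}2-\beta&\frac{a+b}2\end{pmatrix}, \tag{4.2}$$

and on the other eigenspace it is the transpose. Let $\delta$ and $\delta^{jk}$ be the determinants of Definition 2.1 for $(\mathrm{HR},\sigma)$ with the blocks (4.2). Define

$$\mathrm{HU}_G=\delta\prod_et_e,\qquad \mathrm{HV}_G=\prod_et_e\sum_{j,k\in F}\delta^{jk}\,(x_j\cdot x_k+i\,x_j\cdot Jx_k).$$

The copies of the cable have matrices $T$ and $T^T$, so $\mathcal D_G=\delta^D$. By Theorem 3.2, the amplitude with kernels $e^{-\alpha_eH_e}$ is

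$$\Big[\frac{2^{f(G)}\prod_e\Omega\sqrt{(1-t_+^2)(1-t_-^2)}}{(4\pi)^{e(G)+f(G)-v(G)}\,\mathrm{HU}_G}\Big]^{D/2}\exp\Big(-\frac{\mathrm{HV}_G}{2\,\mathrm{HU}_G}\Big).$$

At $\omega=0$ this is the representation of [1], up to the sign convention for $J$.

### 4.1 Reduction relation

**Theorem 4.1.** For any edge $e=(h,h')$,

$$\begin{aligned}\mathrm{HU}_G={}&t\,\mathrm{HU}_{G-e}+t\Omega^2\,\mathrm{HU}_{G\vee e}+\Omega\,\mathrm{HU}_{G^e-e}+\Omega t_+t_-\,\mathrm{HU}_{G^e\vee e}\\&+\Omega s\,\big(\mathrm{HU}_{G^e\vee h}-\mathrm{HU}_{G^e\vee h'}\big).\end{aligned}$$

The same relation holds for HV, with the new flags placed at $x=0$. An isolated vertex has $\mathrm{HU}=2$ if it carries an odd number of flags, and $\mathrm{HU}=0$ otherwise.

*Proof.* Write $z_1,z_2,z_3,z_4$ for $z_h,z_{\sigma h},z_{h'},z_{\sigma h'}$, and put $z_{ij}=z_i\wedge z_j$. For signs $\epsilon,\epsilon'$, let

$$P_{\epsilon\epsilon'}=(z_1-\epsilon z_2)\wedge(z_3-\epsilon'z_4),$$

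$$Q_{\epsilon\epsilon'}=(z_1-\epsilon z_4)\wedge(z_3-\epsilon'z_2)=z_{13}-\epsilon'z_{12}+\epsilon z_{34}-\epsilon\epsilon'z_{24}.$$

These are the products of the rows $h$ and $h'$ in $G$ and in $G^e$ respectively, when a plus sign marks a blank and a minus sign a flag. Expanding with (4.2) gives

$$\begin{aligned}\rho_h\wedge\rho_{h'}&=P_{++}+(ab+\beta^2)P_{--}+(a+b)(z_{13}-z_{24})+(b-a)(z_{12}-z_{34})-2\beta(z_{12}+z_{34})\\&=P_{++}+(ab+\beta^2)P_{--}+aQ_{++}+bQ_{--}+\beta(Q_{-+}-Q_{+-}).\end{aligned} \tag{4.3}$$

The other rows of $\delta$ and $\delta^{jk}$ are the same in all these graphs. Multiplying by $t$ gives the relation. The value on an isolated vertex is type (a) of Definition 2.2. ∎

### 4.2 The two polynomials as sums of squares

For $A,B\subset E$, let $G_{A,B}$ be obtained from $G^A$ by cutting the edges of $B$ and deleting those of $A\setminus B$. The edges outside $A\cup B$ are kept. Number the flags of $G_{A,B}$, beginning with those of $G$. Put

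$$Z_{A,B}=\sum_{C}\varepsilon(C)\prod_{e\in C}(-\beta_e).$$

The sum is over the edge sets $C$ of $G_{A,B}$ which, together with the flags, give every vertex an odd degree. The sign $\varepsilon(C)$ is that of the word listing the flags and then the pairs $hh'$ of $C$, as in Section 2.3. Define $Z^j_{A,B}$ and $Z^{jk}_{A,B}$ in the same way, with the indicated flags removed. Finally let

$$W_{A,B}=2^{v(G^A)}\prod_{e\notin A\cup B}t\prod_{e\in B\setminus A}\frac{\Omega^2t_+t_-}{t}\prod_{e\in A\setminus B}\Omega\prod_{e\in A\cap B}\Omega t_+t_- .$$

**Theorem 4.2.** For every ribbon graph with flags,

$$\mathrm{HU}_G=\sum_{A,B\subset E}W_{A,B}\,Z_{A,B}^2, \tag{4.4}$$

$$\mathrm{HV}_G=\sum_{A,B\subset E}W_{A,B}\Big[\Big|\sum_j(-1)^jZ^j_{A,B}\,x_j\Big|^2+2i\sum_{j<k}(-1)^{j+k}Z_{A,B}Z^{jk}_{A,B}\,x_j\cdot Jx_k\Big], \tag{4.5}$$

where $j,k$ run over the flags of $G$. All the weights $W_{A,B}$ are nonnegative when $|\omega_e|\le\Omega_e$ for every edge.

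*Proof.* By (4.3), $\rho_h\wedge\rho_{h'}$ is the sum of its value at $a=b=0$ and of $abP_{--}+aQ_{++}+bQ_{--}$. Use this decomposition on every edge. Let $A$ be the set of edges where $Q_{++}$ or $Q_{--}$ is chosen, and $B$ the set where $P_{--}$ or $Q_{--}$ is chosen.

The resulting determinant is that of $G_{A,B}$, with the antisymmetric blocks $\left(\begin{smallmatrix}0&\beta\\-\beta&0\end{smallmatrix}\right)$ on its edges. Proposition 2.5 evaluates it, with $c=v(G^A)$. After multiplication by $t$, the four edge factors $1,ab,a,b$ become those of $W_{A,B}$.

For the last assertion, $t>0$ always, and $t_\pm\ge0$ when $|\omega|\le\Omega$. ∎

At $\omega=0$ only $C=\emptyset$ contributes. Then $Z_{A,B}^2$ is 1 if each vertex of $G_{A,B}$ has an odd number of flags, and 0 otherwise. So (4.4) becomes (0.1). In the covariant case $t_+t_-=0$, so only $B=\emptyset$ contributes. This leaves one explicit square for each set $A$.

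**Example 4.3 (Loop).** A loop without flags has $\mathrm{HU}=4\Omega t_+t_-$. This is negative for $|\omega|>\Omega$, so the range of positivity in Theorem 4.2 is optimal.

**Example 4.4 (Cycle of length 2).** Take no flags, and orient both edges from the first vertex to the second. Only $A=\emptyset$ and $A=E$ contribute, and

$$\mathrm{HU}=4t_1t_2\big[(\beta_1+\beta_2)^2+a_1b_1+a_2b_2\big]+4\Omega_1\Omega_2\,(t_{1+}t_{1-}+t_{2+}t_{2-}).$$

At zero field this is $4t_1t_2(\Omega_1^2+\Omega_2^2)+4\Omega_1\Omega_2(t_1^2+t_2^2)$, as in [1].

## 5. Limiting cases

### 5.1 The critical model $\Omega=1$

The factorization over faces found in [1] survives the magnetic field. For $e=(h,h')$, put $t_h=t_+$ and $t_{h'}=t_-$.

**Corollary 5.1.** If $\Omega_e=1$ for all edges, then

$$\mathrm{HU}_G=\prod_{\text{faces }\varphi}\Big(\prod_{h\in\varphi\setminus F}(1+t_h)-(-1)^{|\varphi\cap F|}\prod_{h\in\varphi\setminus F}(1-t_h)\Big).$$

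*Proof.* We have $P_{++}+P_{--}=Q_{+-}+Q_{-+}$. So $t$ times (4.3) equals $Q_{++}+t_+Q_{-+}+t_-Q_{+-}+t_+t_-Q_{--}$. This is the product of the rows $(1+t_h)z_h-(1-t_h)z_{\sigma^Eh}$ of the two half-edges. The determinant now splits over the cycles of $\sigma^E$. ∎

### 5.2 The ultraviolet limit

We return to an arbitrary $\Theta$. Each edge carries a real quadratic form $H_e(x,p)\geq0$ which is positive definite on the subspace $x=0$. Let $I_G(\alpha,x_F)$ be the amplitude whose kernels are those of $e^{-\alpha_eH_e}$, in Weyl quantization.

Let $\mathcal L$ be the space of real vectors $(x_h,\kappa_h)_{h\in\mathrm{HR}}$ satisfying, at each vertex,

$$\sum_h\kappa_h=0,\qquad x_{\sigma h}-x_h=\tfrac12\Theta(\kappa_h+\kappa_{\sigma h}). \tag{5.1}$$

Call $G$ *regular* if it has no empty vertex and the coordinates of $x_F$ are linearly independent on $\mathcal L$. Otherwise $\mathcal D_G$ vanishes identically. For invertible $\Theta$, regularity only excludes isolated vertices with an even number of flags.

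**Definition 5.2.** Let $N$ be the space of families $(m_e,p_e)_{e\in E}$ such that

$$x_h=x_{h'}=m_e,\qquad\kappa_h=-\kappa_{h'}=p_e,\qquad x_F=0$$

solve (5.1) for some $\kappa_F$. Regard $H_e(m_e,p_e)$ as a form on $N$, and put

$$U_G(\alpha)=\det\Big(\sum_e\alpha_eH_e\Big|_N\Big),\qquad \nu(E')=\dim\{\xi\in N:\ H_e(\xi)=0\text{ for all }e\notin E'\}.$$

**Theorem 5.3.** Let $G$ be regular. For $\alpha_e>0$, we have $\mathcal D_G\ne0$ if and only if $\nu(\emptyset)=0$. In that case the following hold.

1. There is $c>0$ such that, as $\max\alpha_e\to0$ and uniformly in the ratios of the $\alpha_e$,
$$|I_G(\alpha,0)|=c\,U_G(\alpha)^{-1/2}\big(1+O(\max\alpha_e^2)\big).$$
2. There is $C$ such that $|I_G(\alpha,x_F)|\le C\,U_G\big(\min(\alpha,1)\big)^{-1/2}$ for all $\alpha$ and $x_F$, the minimum being taken edge by edge.
3. For a mass $\mu>0$, the integral $\int_0^\infty\prod_e e^{-\mu^2\alpha_e}d\alpha_e\,I_G(\alpha,x_F)$ converges absolutely for all $x_F$ if and only if
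$$\nu(E')<2|E'|\qquad\text{for every nonempty }E'\subset E. \tag{5.2}$$

The proof rests on an inequality from linear algebra.

**Lemma 5.4.** Let $\mathcal L_0\subset\mathbb R^n\times\mathbb R^n$ be Lagrangian, and let $N=\{\xi:(\xi,0)\in\mathcal L_0\}$. For a real symmetric $q\ge0$, let $d(q)$ be the modulus of the determinant of $(\xi,\eta)\mapsto q\xi+i\eta$ on $\mathcal L_0$. For a basis of $\mathcal L_0$ and a constant $C_0$, both independent of $q$,

$$\det(q|_N)\le d(q)\le\det(q|_N)\,\big(1+C_0\|q\|^2\big)^{n/2}.$$

*Proof.* The projection of $\mathcal L_0$ to the second factor is $N^\perp$. Hence

$$\mathcal L_0=\{(\zeta+\Phi\eta,\eta):\ \zeta\in N,\ \eta\in N^\perp\},$$

where $\Phi$ is a real symmetric operator on $N^\perp$. Use $(\zeta,\eta)$ as coordinates. By continuity we may assume $q>0$.

Let $q'$ be the Schur complement of $q|_N$ in $q$. Then $q'^{-1}$ is the compression of $q^{-1}$ to $N^\perp$. Moreover $\det q=\det(q|_N)\det q'$ and $\|q'\|\le\|q\|$. After factoring out $q$, the matrix is block triangular, so

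$$d(q)=\det q\,\big|\det(\Phi+iq'^{-1})\big|=\det(q|_N)\,\big|\det(q'\Phi+i)\big|.$$

The eigenvalues of $q'\Phi$ are real and bounded by $\|q\|\|\Phi\|$. ∎

*Proof of Theorem 5.3.* We first rewrite the rows of $\mathcal D_G$. Substitute $\sigma z$ for $z$ on the copies where $\tau=\sigma^{-1}$. On commutative cycles, multiply the variables other than $z_{h_0}$ by $i$. These changes preserve $|\mathcal D_G|$.

In the real basis the rows are now $\rho_h=i\kappa_h+(Sx)_h$ and $\rho_f=x_f$. On $\mathbb R^{2r}$,

$$x=(1+\sigma)z,\qquad\kappa=J(1-\sigma)z. \tag{5.3}$$

On $\mathbb R^{D-2r}$, $x$ is constant and $\kappa$ sums to zero at each vertex. This parametrization is injective and satisfies (5.1). By dimension count its image is $\mathcal L$. The pairing $x\cdot\tilde\kappa$ of two such vectors is symmetric, so $\mathcal L$ is Lagrangian.

Next we use Hörmander's general Mehler formula [14]. Write $H_e(\xi)=\xi\cdot H_e\xi$ and $\Lambda_e=|H_e^{1/2}\mathcal JH_e^{1/2}|$, where $\mathcal J$ is the symplectic matrix of the phase space $\mathbb R^{2D}$. The formula states that $e^{-\alpha H_e}$ has Weyl symbol $c_e\,e^{-\xi\cdot q_e\xi/2}$, with

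$$c_e=(\det\cosh\alpha\Lambda_e)^{-1/2},\qquad q_e=2H_e^{1/2}\,\frac{\tanh\alpha\Lambda_e}{\Lambda_e}\,H_e^{1/2}.$$

Thus $c_e\le1$ and $c_e=1+O(\alpha^2)$. As quadratic forms, for some $c'>0$,

$$2\alpha\big(1-O(\alpha^2)\big)H_e\le q_e\le2\alpha H_e,\qquad q_e\ge c'\min(\alpha,1)\,H_e. \tag{5.4}$$

Fix an edge, write $q=q_e$, and put $m=\frac12(x_h+x_{h'})$. The kernel is

$$c_e(2\pi)^{-D}\int d^Dp\ e^{ip\cdot(x_h-x_{h'})-\frac12(m,p)\cdot q(m,p)}.$$

It is $c_e(2\pi)^{-D/2}(\det q_{pp})^{-1/2}$ times a kernel as in Definition 3.1. Let $p_0$ be the stationary point, defined by $q_{pm}m+q_{pp}p_0=i(x_h-x_{h'})$. Differentiating the exponent gives

$$(Sx)_h+(Sx)_{h'}=q_{mm}m+q_{mp}p_0,\qquad (Sx)_h-(Sx)_{h'}=-2ip_0 .$$

Introduce

$$p=\tfrac12(\kappa_h-\kappa_{h'}),\qquad\xi_e=(m,p),\qquad\eta_e=(\kappa_h+\kappa_{h'},\ x_{h'}-x_h).$$

The change from $(x,\kappa)$ to $(\xi_e,\eta_e)$ is symplectic. We have $p-p_0=(\rho_h-\rho_{h'})/2i$ and

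$$q\xi_e+i\eta_e=\big(\rho_h+\rho_{h'}+q_{mp}(p-p_0),\ \ q_{pp}(p-p_0)\big).$$

Replacing the rows $\rho_h,\rho_{h'}$ by $q\xi_e+i\eta_e$ therefore multiplies $|\mathcal D_G|$ by $\det q_{pp}$. This is exactly the factor supplied by the normalization of the kernel.

Let $\mathcal L_0$ be the image of $\mathcal L\cap\{x_F=0\}$ in the variables $(\xi,\eta)$. A vector in the kernel of this projection has only $\kappa_F$ nonzero. Since $\mathcal L$ is isotropic, it gives a relation $\kappa_F\cdot x_F=0$ on $\mathcal L$, and so it vanishes by regularity. Hence $\mathcal L_0$ is isotropic of dimension $2De(G)$, that is, Lagrangian. Its subspace $\eta=0$ is the space $N$ of Definition 5.2.

With $q=\bigoplus q_e$, we conclude that $|\mathcal D_G|\prod_e\det (q_e)_{pp}$ is a fixed positive multiple of $d(q)$. By Theorem 3.2,

$$|I_G(\alpha,0)|=\mathrm{const}\cdot d(q)^{-1/2}\prod_ec_e .$$

Lemma 5.4 and (5.4) now give the nonvanishing criterion, assertion 1, and assertion 2 at $x_F=0$. A Schur complement of a matrix with nonnegative Hermitian part again has nonnegative Hermitian part. So $|I_G(\alpha,x_F)|\le|I_G(\alpha,0)|$, and assertion 2 follows.

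Since $U_G$ is homogeneous and nondecreasing in each variable, assertions 1 and 2 reduce assertion 3 to the integrability of $U_G^{-1/2}$ on $(0,1]^E$. Write each $H_e|_N$ as a sum of squares of linear forms. By the Cauchy–Binet formula, $U_G$ is a sum with positive coefficients of monomials, one for each basis extracted from these forms.

Consider a sector $\alpha_1\ge\dots\ge\alpha_n$, with $n=e(G)$. The greedy basis gives the largest monomial, so $U_G$ is comparable to it. In the variables $\alpha_j=\lambda_1\cdots\lambda_j$, with $0<\lambda_j\le1$, this monomial is $\prod_j\lambda_j^{\nu(E_j)}$, where $E_j=\{j,\dots,n\}$. The integral over the sector is therefore comparable to

$$\prod_j\int_0^1\lambda_j^{\,|E_j|-\nu(E_j)/2-1}\,d\lambda_j .$$

Every nonempty subset of $E$ occurs as some $E_j$ in some sector. This proves (5.2). ∎

**Example 5.5 (The magnetic models).** Let $\Theta=2J$. In the coordinates (5.3), $N$ consists of the vectors $z$ which are constant along each face, except that they change sign at each flag. On $N$ the Hamiltonian (4.1) is

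$$H_e=\big|(1+\omega)z_h-(1-\omega)z_{h'}\big|^2+(\Omega^2-\omega^2)\,|z_h+z_{h'}|^2 .$$

So $U_G$ is the determinant of a twisted Laplacian on the dual graph.

- For $|\omega|<\Omega$, $\nu(E')/D$ is the number of faces which carry an even number of flags and have all their edges in $E'$.
- For $\omega=\Omega\ne1$, $\nu(E')/D$ is the number of components of $G^\star-E'$ which carry a nonzero such $z$ satisfying $(1+\Omega)z_h=(1-\Omega)z_{h'}$ on all their edges.

The second case decides the absolute convergence of covariant amplitudes for all vertex degrees and all orientations of the edges.

## Conclusion and outlooks

The explicit parametric representation does not depend on isotropy, on the absence of a magnetic field, or on the invertibility of $\Theta$. A positive expansion over partial duals exists for the isotropic oscillator in any stable magnetic field. For general kernels positivity is lost, but the modulus of the integrand is controlled by the polynomial $U_G$, whose coefficients are positive.

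Two questions remain. We have not classified the pairs $(H,\Theta)$ for which all the $\mathcal D_G$ are positive. Also, Theorem 5.3 concerns unsubtracted amplitudes at fixed external positions. It locates their divergences, but does not decide for which anisotropic or covariant models these can be absorbed into the action.
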